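\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Af}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dto}{\dashrightarrow}
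\newcommand{\aup}{\overline{\alpha}}
\newcommand{\alow}{\underline{\alpha}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace}

\begin{document}

\title[Vojta's conjecture and arithmetic degrees]
{Vojta's conjecture and lower bounds for arithmetic degrees of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37P15; Secondary: 37P55, 11J97, 14E05}
\keywords{arithmetic degree; dynamical degree; Vojta's conjecture}

\begin{abstract}
Let $f$ be a dominant rational self-map of a smooth projective variety
over a number field, with dynamical degree $\delta_f$. Kawaguchi and
Silverman conjectured that heights along a Zariski dense orbit grow at
the exponential rate $\delta_f$. We prove that Vojta's conjecture implies
their conjecture for every dominant rational self-map of a surface. In
all dimensions, we deduce from Vojta's conjecture a lower bound
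\[
  h\circ f^n\gg(\delta_f-\epsilon)^n h
\]
for sufficiently ramified primitive maps, and the Kawaguchi--Silverman
conjecture for generic orbits of primitive polynomial maps with
non-constant Jacobian. The proofs rest on unconditional theorems about
the canonical degree of curve classes that grow slowly under $f$. We also
show, unconditionally, that the Kawaguchi--Silverman conjecture forces
every Zariski dense orbit to be generic, as predicted by the dynamical
Mordell--Lang conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f:X\dto X$ be a dominant rational self-map of a smooth projective
variety of dimension $N$ defined over a number field. Iterating $f$
increases both the degrees of subvarieties and the heights of points.
This article is about the expectation that divisors and points do so at
the same rate.

\begin{definition}
Let $H$ be a very ample divisor on $X$. The \emph{dynamical degrees} of
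$f$ are
\[
  \lambda_i(f)=\lim_{n\to\infty}\bigl((f^n)^*(H^i)\cdot H^{N-i}\bigr)^{1/n},
  \qquad 0\le i\le N.
\]
We write $\delta_f=\lambda_1(f)$, and $d_f=\lambda_N(f)$ for the
topological degree.
\end{definition}

The following notation is fixed for the whole article.
\begin{description}
\item[$K$, $k$] A number field over which $X$ and $f$ are defined, and
  its algebraic closure. Geometric objects are defined over $k$ unless
  we say otherwise.
\item[$F$, $\sigma$] The function field $k(X)$ and its endomorphism
  $\phi\mapsto\phi\circ f$.
\item[$h$] A Weil height on $X$ attached to $H$, normalized so that
  $h\ge1$.
\item[$I_f$] The set of points where $f$ is undefined.
\item[$X_f(k)$] The set of points whose forward orbit never enters $I_f$.
\end{description}
A \emph{model} is a smooth projective variety with a birational morphism
to $X$. A sequence of points, and in particular an orbit, is
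\emph{generic} if each proper closed subset of $X$ contains only finitely
many of its terms.

\begin{definition}
For $P\in X_f(k)$, let $\aup_f(P)$ and $\alow_f(P)$ be the upper and
lower limits of $h(f^n(P))^{1/n}$. When they agree, their common value is
the \emph{arithmetic degree} $\alpha_f(P)$.
\end{definition}

The main theorem of Kawaguchi and Silverman \cite{KS} is the upper bound
\begin{equation}\label{eq:upper}
  h\bigl(f^n(P)\bigr)\ll_\epsilon(\delta_f+\epsilon)^n\,h(P),
\end{equation}
which gives $\aup_f(P)\le\delta_f$. A gap in the original proof was
closed by Matsuzawa \cite{MatU}, and the bound has recently been
sharpened by Hu and Song \cite{HuS}. The central problem left open in
\cite{KS} is the lower bound.

\begin{conjecture}[Kawaguchi--Silverman]\label{conj:KS}
Let $P\in X_f(k)$. Then $\alpha_f(P)$ exists, and it equals $\delta_f$ if
the orbit of $P$ is Zariski dense.
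\end{conjecture}

For morphisms many cases are known, including surfaces \cite{MSS,MZ} and
semiabelian varieties \cite{MS}; see the survey \cite{MatS}. Much less is
known for rational maps. Apart from special families such as monomial
maps \cite{Sil14}, the available results come from recursive inequalities
for heights \cite{MW,Xie,MatE}. These show that the arithmetic degree of
a generic orbit exists and is one of the ratios
$\lambda_i(f)/\lambda_{i-1}(f)$; see \cite{SXY} for dense orbits of
morphisms. They do not exclude a ratio that lies in the interval
$[1,\delta_f)$. Thus on surfaces, Conjecture~\ref{conj:KS} is known when
$d_f<\delta_f$ or $d_f=\delta_f^2$ \cite[Theorem~1.17]{Xie}, but not in
the range
\begin{equation}\label{eq:range}
  \delta_f\le d_f<\delta_f^2 .
\end{equation}
This range contains, for instance, the general plane map of degree
$e\ge2$ with one base point, and skew products such as
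$(t,y)\mapsto(t^2+1,\,y^3+1/t)$.

We show that the missing lower bound is governed by the following
conjecture \cite[Conjecture~3.4.3]{Voj}, in which $m_S$ is the proximity
function.

\begin{conjecture}[Vojta]\label{conj:V}
Let $Y$ be a smooth projective variety over a number field $L$, let $D$
be a simple normal crossings divisor on $Y$, let $A$ be a big divisor,
let $S$ be a finite set of places, and let $\epsilon>0$. Then
\[
  m_S(D,P)+h_{K_Y}(P)\le\epsilon\,h_A(P)+O(1)
\]
for all $P\in Y(L)$ outside a proper closed subset of $Y$.
\end{conjecture}

Our first main theorem places no restriction on the surface, the map, or
the point.

\begin{theorem}\label{thm:surface}
Let $X$ be a surface, and assume Conjecture~\textup{\ref{conj:V}} with
$D=0$ for the models of $X$. Then Conjecture~\textup{\ref{conj:KS}} holds
for every dominant rational map $f:X\dto X$.
\end{theorem}

For higher dimensions we need some terminology.

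\begin{definition}
A \emph{factor} of $f$ is a dominant rational map $g:W\dto W$ together
with a dominant rational map $\pi:X\dto W$ such that $\pi\circ f=g\circ\pi$.
The map $f$ is \emph{primitive} if it has no factor with $0<\dim W<N$. It
is \emph{minimal} if $\delta_g<\delta_f$ for every factor with $\dim W<N$,
where $\delta_g=1$ if $W$ is a point.

A prime divisor on a model is \emph{critical} if its valuation is
ramified in $F/\sigma^nF$ for some $n\ge1$. We say that $f$ is
\emph{critically of general type} if some model $Y$ carries a smooth
divisor $R$, all of whose components are critical, such that $K_Y+R$ is
big.
\end{definition}

A primitive map with $\delta_f>1$ is minimal, and for generic orbits
Conjecture~\ref{conj:KS} reduces to minimal maps
(Remark~\ref{rem:minimal}). Maps that are critically of general type are
abundant (Remark~\ref{rem:examples}). For minimal maps of this kind we
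obtain a converse to \eqref{eq:upper}.

\begin{theorem}\label{thm:lower}
Let $f$ be minimal and critically of general type, and assume
Conjecture~\textup{\ref{conj:V}} with $D=0$ for the models of $X$.
\begin{enumerate}
\item[\textup{(a)}] For each $0<\epsilon<\delta_f$ there are a non-empty
open set $U\subset X$ and a constant $C>0$ such that
\[
  h\bigl(f^n(P)\bigr)\ge C(\delta_f-\epsilon)^n\,h(P)
\]
for all $n\ge0$ and all $P\in X(K)$ with $P,f(P),\ldots,f^n(P)\in U$.
\item[\textup{(b)}] If $P\in X_f(k)$ has a generic orbit, then
$\alpha_f(P)=\delta_f$.
\item[\textup{(c)}] If $f$ has finite fibers on $X\smallsetminus I_f$,
then \textup{(b)} holds for all Zariski dense orbits.
\end{enumerate}
\end{theorem}

For polynomial maps the condition on ramification can be replaced by a
much simpler one.

\begin{theorem}\label{thm:poly}
Assume Conjecture~\textup{\ref{conj:V}}. Let $f:\Af^N\to\Af^N$ be a
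primitive polynomial map whose Jacobian determinant is not constant. Then
$\alpha_f(P)=\delta_f$ for every $P\in\Af^N(k)$ with a generic orbit.
\end{theorem}

The dynamical Mordell--Lang conjecture predicts that every Zariski dense
orbit is generic. Our last theorem, which is unconditional, shows that
any proof of Conjecture~\ref{conj:KS} in full generality must also prove
this prediction.

\begin{theorem}\label{thm:DML}
Suppose that the orbit of $P\in X_f(k)$ is Zariski dense but not generic.
Then Conjecture~\textup{\ref{conj:KS}} fails for some dominant rational
self-map of $X\times\PP^1$.
\end{theorem}

The proofs of Theorems~\ref{thm:surface}--\ref{thm:poly} follow a common
plan. If heights grow too slowly, then a limit of normalized heights
defines a curve class $\beta$, simultaneously on all models, that grows
more slowly than $\delta_f^n$. Vojta's conjecture says that $\beta$ has
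non-positive canonical degree. The rest is geometry. In
Section~\ref{sec:canonical} we use bend-and-break to show that, for a
minimal map, the canonical degree of a slow class is non-negative, and
that it is positive if the class meets the ramification of an iterate. On
surfaces we also classify the case of equality
(Theorem~\ref{thm:classification}). There the iterates of $f$ have
virtually abelian monodromy, and this leads to a semiabelian variety.

We do not prove Conjecture~\ref{conj:KS} itself.
Theorems~\ref{thm:surface}--\ref{thm:poly} are conditional on Vojta's
conjecture, and in dimension three or more they do not cover all minimal
maps. In particular they say nothing about birational maps in those
dimensions.

\section{Some preliminary remarks}\label{sec:remarks}

\begin{remark}\label{rem:minimal}
A factor maps the tail of a generic orbit to a well-defined generic
orbit, and it increases heights by at most a constant multiple. So if
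$\delta_f>1$, then Conjecture~\ref{conj:KS} for generic orbits of $f$
follows from the same statement for a minimal factor $g$ with
$\delta_g=\delta_f$. By Theorems~\ref{thm:surface} and~\ref{thm:lower}, it
follows from Vojta's conjecture whenever some such $g$ has dimension at
most two or is critically of general type.
\end{remark}

\begin{remark}\label{rem:examples}
Suppose that $g:X\dto X$ is ramified along every component of a smooth
divisor $R$ on a model $Y$, and that $K_Y+R$ is big. An example on $\PP^N$
is $(x_1,\ldots,x_{N-1},Q(x))$, where $\partial Q/\partial x_N$ defines a
smooth hypersurface of degree at least $N+2$. Then $u_1\circ g\circ u_2$ is
critically of general type for \emph{all} dominant rational maps $u_1$ and
$u_2$. To see this, take a model $Y'$ on which $u_2:Y'\to Y$ is a morphism
and on which the prime divisors lying over the components of $R$ form a
smooth divisor $R'$. The pair $(Y,R)$ is canonical, so
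$K_{Y'}+R'-u_2^*(K_Y+R)$ is effective.

Primitivity can often be read off from the dynamical degrees. Let $f$ be
given on $\PP^N$ by general forms of degree $e\ge3$ vanishing at one
point. Then $f$ is finite on the blow-up of that point, so the ratios
$\lambda_i/\lambda_{i-1}$ are $e,\ldots,e,e-e^{1-N}$. By the product formula
of \cite{DN}, a factor would split these ratios into two groups with
integral products, so $f$ is primitive. Its ramification divisor is a
general determinantal hypersurface, hence has canonical singularities,
and its adjoint class is big. Thus Theorem~\ref{thm:lower}(c) applies.
\end{remark}

\begin{remark}
When $X$ is a surface and $d_f>\delta_f$, a much weaker assumption than
Conjecture~\ref{conj:V} suffices for Theorem~\ref{thm:surface}. It is
enough to have a constant $C=C(X,K)$ such that every model $Y$ satisfies
$h_{K_Y}\le Ch$ at the points of $X(K)$ outside a proper closed subset.
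Indeed, the class $\theta$ of Section~\ref{sec:classification} satisfies
$f_*\theta=(d_f/\delta_f)\theta$, so Lemma~\ref{lem:hurwitz}(a) shows that
its canonical degree is either non-positive or infinite.
\end{remark}

\begin{remark}
The use of Vojta's conjecture on blow-ups to bound greatest common
divisors goes back to Silverman \cite{Sil05}. For dynamical applications
of the conjecture to other questions, see \cite{Loo,MatV}. Limits of
normalized heights are a basic example in the theory of globally valued
fields \cite{GVF}. Classes on all models of a surface, their pairing with
the canonical class, and the eigenclass $\theta$ are due to Boucksom,
Favre, and Jonsson \cite{BFJ}. The quotient in Proposition~\ref{prop:bb}
is modeled on the rational quotient of Campana and of Koll\'ar, Miyaoka,
and Mori \cite[IV.4--5]{Kol}, and on the nef reduction \cite{nef}. The use
of density zero return sets to deal with non-generic orbits is taken from
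Xie \cite{Xie}.
\end{remark}

\section{Basic properties of movable classes}\label{sec:classes}

Let $\Ccal(X)$ be the direct limit, under pull-back, of the spaces
$\NS(Y)_\RR$ as $Y$ runs over the models. It depends only on $F$, and
dominant rational maps act on it functorially by pull-back. We set
$H_n=(f^n)^*H\in\Ccal(X)$.

A \emph{prime divisor over $X$} is a prime divisor $E$ on some model,
identified with its valuation. We write $E_Y$ for its strict transform on
any model $Y$ where it appears. Restricting the valuation along $\sigma$
gives a prime divisor $f(E)$ over $X$ and a ramification index $e_f(E)$.

\begin{definition}
A \emph{movable class} is a non-zero linear form $D\mapsto\beta\cdot D$ on
$\Ccal(X)$ that is non-negative on effective divisors. It is \emph{slow} if
$\beta\cdot H_n=O(t^n)$ for some $t<\delta_f$. Its \emph{canonical degree},
and its \emph{mass} at a prime divisor $E$ over $X$, are
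\[
  \kappa(\beta)=\sup_Y\,\beta\cdot K_Y\in\RR\cup\{\infty\}
  \qquad\text{and}\qquad
  m_\beta(E)=\inf_Y\,\beta\cdot E_Y .
\]
\end{definition}

Both are monotone limits over the directed set of models. If $D$ is big
and $D'$ is arbitrary, then $cD\pm D'$ is big for large $c$, so a movable
class is positive on big divisors. The form $f_*\beta=\beta\circ f^*$ is
again movable, and it is slow if $\beta$ is slow.

\begin{lemma}\label{lem:hurwitz}
Let $\beta$ be a movable class.
\begin{enumerate}
\item[\textup{(a)}] We have
$\kappa(f_*\beta)+\sum_E\bigl(e_f(E)-1\bigr)m_\beta(E)\le\kappa(\beta)$.
\item[\textup{(b)}] Let $R=\sum E_i$ be a reduced divisor on a model $Y$.
Suppose either that $R$ is smooth and $a=1$, or that $R$ has simple normal
crossings and $a=\frac12$. Then
\[
  \beta\cdot(K_Y+aR)\le\kappa(\beta)+a\sum m_\beta(E_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix finitely many prime divisors $E_i$. Let $Y$ be a model on which
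the $f(E_i)$ appear, and let $Y'$ be a model on which the $E_i$ appear and
$f:Y'\to Y$ is a morphism. The divisor $K_{Y'}-f^*K_Y$ is effective and
contains $E_i$ with multiplicity $e_f(E_i)-1$. Apply $\beta$ and take the
limit over $Y$.

(b) In both cases $(Y,aR)$ is canonical \cite[Corollary~2.31]{KM}. So on
every higher model $Y'$, the divisor $K_{Y'}+a\sum E_{i,Y'}$ is the pull-back
of $K_Y+aR$ plus an effective divisor. Apply $\beta$ and take the limit over
$Y'$.
\end{proof}

The next lemma produces movable classes from rational points.

\begin{lemma}\label{lem:limit}
Let $(P_i)$ be a generic sequence in $X(K)$, and let $\lim$ denote the limit
along a non-principal ultrafilter. Then
\[
  \beta\cdot D=\lim\frac{h_D(P_i)}{h(P_i)}
\]
defines a movable class, and $\beta\cdot H_n=\lim h(f^n(P_i))/h(P_i)$. If
Conjecture~\textup{\ref{conj:V}} holds with $D=0$ for the models of $X$, then
$\kappa(\beta)\le0$.
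\end{lemma}

\begin{proof}
All but finitely many of the $P_i$ lift uniquely to a given model and avoid
a given divisor, and $h(P_i)\to\infty$ by Northcott's theorem. The height
attached to a big divisor is bounded below outside a proper closed set.
Applying this to $cH\pm D$ shows that the ratios are bounded, so the limit
exists. It is linear in $D$ and non-negative on effective divisors, and
$\beta\cdot H=1$. If $D$ is numerically trivial, then $H+cD$ is big for every
integer $c$, so $\beta\cdot D=0$. The formula for $\beta\cdot H_n$ is the
functoriality of heights. The last assertion is Conjecture~\ref{conj:V} for
$Y$, over a finite extension of $K$ over which $Y$ is defined.
\end{proof}

We call $\beta$ a \emph{limit class} of any subset of $X(K)$ that contains
the points $P_i$.

\section{A canonical degree inequality for slow classes}\label{sec:canonical}

In this section we show that a slow class of negative canonical degree
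produces a fibration that does not see the fastest growth of $f$.

\begin{proposition}\label{prop:bb}
Let $\beta$ be a slow class and let $c>0$. Suppose that for every $m$ there is
a model $Y_m$ on which $f,\ldots,f^m$ induce morphisms to $X$ and for which
$\beta\cdot K_{Y_m}\le-c$. Then $f$ is not minimal.
\end{proposition}

\begin{proof}
We may assume that $\delta_f>1$. Choose $1\le t<\delta_f$ so that
\[
  A=\sum_{j\ge0}t^{-j}\,\beta\cdot H_j<\infty .
\]
Embed $k$ in $\CC$, and call a complex point \emph{very general} if it lies on
no proper subvariety defined over $k$. Any two such points are conjugate
under $\Aut(\CC/k)$. By a \emph{slow curve} we mean a non-constant morphism
$\gamma:\PP^1_\CC\to X_\CC$ that passes through a very general point and
satisfies $\deg(f^j\circ\gamma)=O(t^j)$. Degrees are measured by $H$.

\step{Step 1. Slow curves exist.}
Fix a very general point $\eta$. The divisor $L_m=\sum_{j\le m}t^{-j}H_j$ is
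nef on $Y_m$, and $\beta$ is negative on $K_{Y_m}+(c/2A)L_m$. So this divisor
is not pseudoeffective. By \cite[Theorem~2.2]{BDPP} it is negative on the
members of a covering family of curves. After conjugating, one such curve
$C$ passes through $\eta$. The Miyaoka--Mori theorem \cite[II.5.8]{Kol} gives
a rational curve $\Gamma_m$ through $\eta$ with
\[
  L_m\cdot\Gamma_m\le2N\,\frac{L_m\cdot C}{-K_{Y_m}\cdot C}\le\frac{4NA}{c}=:B .
\]
In particular $H_j\cdot\Gamma_m\le Bt^j$ for $0\le j\le m$.

The morphisms $\gamma:\PP^1_\CC\to X_\CC$ with $\gamma(0)=\eta$ and
$1\le\deg\gamma\le B$ form a scheme of finite type. Since $f^j$ is defined at
$\eta$, the condition $\deg(f^j\circ\gamma)\le Bt^j$ defines a closed subset of
it. Any finite number of these closed sets have a common point, so all of
them do. Such a point is a slow curve.

\step{Step 2. The factor.}
Let $F_0\subset F$ be the field of functions that are constant on every slow
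curve. It is algebraically closed in $F$, and $F_0\ne F$ by Step~1. If $\gamma$
is slow, then so is $f\circ\gamma$, and hence $\sigma F_0\subset F_0$. We obtain
a factor $\pi:X\dto W$, $g:W\dto W$ with $\dim W<N$. By comparing transcendence
degrees, we find slow curves $\gamma_1,\ldots,\gamma_r$ such that $F_0$ is the
field of functions that are constant on these $r$ curves.

We claim that there is a model $Y$ on which $\pi$ is a morphism and on which
the $\gamma_i$ avoid every $k$-subvariety of codimension at least two. Indeed,
$\gamma_i$ comes from the generic member of a dominant family
$\PP^1\times T\to X$ defined over $k$. For each $z\in\PP^1(\CC)$, the valuation
$\phi\mapsto\ord_z(\phi\circ\gamma_i)$ of $F$ is therefore trivial or divisorial.
By generic flatness, its center on $X$ has codimension at most one for all
but finitely many $z$. It suffices to take a model on which the finitely many
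remaining valuations appear as divisors.

Let $D_j$ be the push-forward of $H_j$ to $Y$. The map $f^j:Y\dto X$ is a
morphism near the image of $\gamma_i$, so
\begin{equation}\label{eq:Dj}
  D_j\cdot\gamma_i=\deg(f^j\circ\gamma_i)=O(t^j).
\end{equation}

\step{Step 3. Connecting the fibers.}
Let $\Mcal$ be the set of rational curves on $Y_\CC$ whose numerical class is a
non-negative integral combination of the classes of the $\gamma_i$. These
curves are contracted by $\pi$, and those that pass through a very general
point are free \cite[II.3.11]{Kol}. Let $y$ be very general. Among the
irreducible components of the space of curves in $\Mcal$ through $y$, choose
one that sweeps out a closed subvariety $V_y$ of the largest possible
dimension $e$. By conjugation, $e\ge1$ and $e$ does not depend on $y$.

Let $z\in V_y$ be generic over the algebraic closure of $k(y)$. Then $z$ is very
general. Let $\Gamma$ be a curve of the chosen family through $y$ and $z$, and let
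$\Gamma'\in\Mcal$ be any curve through $z$. Since both curves are free, the space
of deformations of the chain $\Gamma\cup\Gamma'$ fixing $y$ is smooth, and its
general member is irreducible \cite[II.7.6]{Kol}. Moreover $\Gamma'$ can follow
any small deformation of $\Gamma$. So the closure of the locus swept out by these
deformations contains both $V_y$ and $\Gamma'$. By maximality it equals $V_y$.
Hence $V_y$ contains every curve of $\Mcal$ through $z$, and $V_z=V_y$.

It follows that $V_z$ is the closure of the union of all curves in $\Mcal$ through
$z$. By conjugation, the same description holds at every very general point.
Thus $y\mapsto V_y$ is a rational map $\psi$, defined over $k$, to a Chow variety,
and $\psi$ is constant on $V_y$. In particular $\psi$ is constant on each
$\gamma_i$, so its coordinates lie in $F_0$. We conclude that $V_y$ is the whole
fiber $\Phi$ of $\pi$ through $y$. In other words, a dense subset of $\Phi$ is
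covered by curves $\Gamma\in\Mcal$ that pass through $y$ and have one fixed
numerical class.

\step{Step 4. The relative degree.}
Let $Y'$ be a model above $Y$ on which $f^j$ is a morphism, and let $\Phi'$ and
$\Gamma'$ be the strict transforms of $\Phi$ and $\Gamma$. Put
$L=H_j+\lceil t^j\rceil H$. The pull-back of $D_j$ exceeds $H_j$ by an effective
exceptional divisor, so \eqref{eq:Dj} gives $L\cdot\Gamma'\le Ct^j$, with $C$
independent of $j$. A section of $qL|_{\Phi'}$ that vanishes at $y$ to order
greater than $qCt^j$ vanishes on all of the curves $\Gamma'$, and so is zero. Since
$L$ is nef, letting $q\to\infty$ gives $L^e\cdot\Phi'\le(Ct^j)^e$. Therefore
\[
  t^{j(e-1)}\,H_j\cdot H^{e-1}\cdot\Phi'\le L^e\cdot\Phi'\le C^et^{je}.
\]
This says that the first dynamical degree of $f$ relative to $\pi$ is at most $t$.
By \cite[Theorem~1.1]{DN}, the number $\delta_f$ is the maximum of this relative
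degree and $\delta_g$. As $t<\delta_f$, we get $\delta_g=\delta_f$.
\end{proof}

\begin{corollary}\label{cor:kappa}
Let $f$ be minimal and let $\beta$ be a slow class.
\begin{enumerate}
\item[\textup{(a)}] We have $\kappa(\beta)\ge0$.
\item[\textup{(b)}] If $\kappa(\beta)=0$, then $m_\beta(E)=0$ for every critical
divisor $E$.
\item[\textup{(c)}] If $f$ is critically of general type, then $\kappa(\beta)>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate from Proposition~\ref{prop:bb}. It applies equally to
$(f^n)_*\beta$, so (b) follows from Lemma~\ref{lem:hurwitz}(a) for $f^n$. For (c),
suppose that $\kappa(\beta)=0$, and take $Y$ and $R$ as in the definition. Then (b)
and Lemma~\ref{lem:hurwitz}(b) give $\beta\cdot(K_Y+R)\le0$. This is impossible
because $K_Y+R$ is big.
\end{proof}

\section{A lower bound for the height of an iterate}\label{sec:lower}

We use three standard facts, in which ample heights are normalized to be at
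least $1$.
\begin{enumerate}
\item[(H1)] If $\pi:X\dto W$ is a rational map of projective varieties, then
$h_W\circ\pi\ll h$ wherever $\pi$ is defined.
\item[(H2)] If $\pi$ is defined and has finite fibers on a locally closed set $Z$,
then $h\ll h_W\circ\pi$ on $Z$.
\item[(H3)] If $P$ has a Zariski dense orbit and $Z\ne X$ is closed, then the set
$\{n:f^n(P)\in Z\}$ has density zero.
\end{enumerate}
Fact (H2) follows by Noetherian induction, since the pull-back of an ample divisor
by a generically finite morphism is big. For (H3), the set in question is a finite
union of arithmetic progressions together with a set of density zero
\cite[Corollary~1.5]{BGT}, and an infinite progression would contradict the density
of the orbit. None of these facts requires $X$ to be smooth.

\begin{proposition}\label{prop:expand}
Let $\Sigma\subset X(K)$ satisfy $f(\Sigma\smallsetminus I_f)\subset\Sigma$, and
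suppose that no limit class of $\Sigma$ is slow. Let $1\le t<\delta_f$.
\begin{enumerate}
\item[\textup{(a)}] There are a non-empty open set $U\subset X$ and a constant $C>0$
such that $h(f^n(P))\ge Ct^nh(P)$ whenever $P\in\Sigma$ and $P,\ldots,f^n(P)\in U$.
\item[\textup{(b)}] Let $P\in\Sigma\cap X_f(k)$. Suppose that the orbit of $P$ is
generic, or that it is Zariski dense and $h(f^{n}(P))\ll h(f^{n+1}(P))$. Then
$\alpha_f(P)=\delta_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that there are an integer $m$ and a non-empty open set $U$, on which the
first $m$ steps of the orbit are defined, such that every $Q\in\Sigma\cap U$ satisfies
\begin{equation}\label{eq:jump}
  h\bigl(f^j(Q)\bigr)\ge t^jh(Q)\quad\text{for some $1\le j\le m$.}
\end{equation}
Suppose not. As $X$ has only countably many closed subsets, there is then a generic
sequence $Q_i\in\Sigma$ with $h(f^j(Q_i))<t^jh(Q_i)$ for $1\le j\le i$. Its limit class
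satisfies $\beta\cdot H_j\le t^j$ for all $j$, so it is slow. This proves the claim.

(a) Write $P_n=f^n(P)$. Starting from time $0$, jump forward repeatedly by the amount
$j$ provided by \eqref{eq:jump}, until the time $n$ is passed. We arrive at a time $n'$
with $n<n'\le n+m$ and $h(P_{n'})\ge t^nh(P)$. By (H1) we have $h(P_{n'})\ll h(P_n)$.

(b) A generic orbit eventually stays in $U$, so (a) gives $\alow_f(P)\ge t$. In the
other case, choose $0<c<1$ with $h(P_{n+1})\ge c\,h(P_n)$ for all $n$. Jump by
\eqref{eq:jump} at the times when the orbit is in $U$, and move one step at the other
times. By (H3), the number $b$ of single steps taken before time $n$ is $o(n)$. Stopping
within $m$ steps before $n$, we obtain $h(P_n)\ge c^{b+m}t^{n-b-m}$. So again
$\alow_f(P)\ge t$. Now let $t\to\delta_f$ and use \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:lower}}]
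By Lemma~\ref{lem:limit}, every limit class of $X(K)$ has $\kappa\le0$. By
Corollary~\ref{cor:kappa}(c), none of them is slow. So Proposition~\ref{prop:expand}
applies with $\Sigma=X(K)$, and it gives (a). It also gives (b) and (c) once we enlarge
$K$ so that $P\in X(K)$; for (c) we use (H2).
\end{proof}

Slow limit classes do occur for some maps, for example for products and for monomial
maps. The next definition covers all of the cases that will arise.

\begin{definition}
We call $f$ \emph{elementary} if $\sigma$ extends to an endomorphism of a finite
extension $F'$ of $F$, and the resulting rational map $f'$ has a factor $g:W\to W$ with
$\delta_g=\delta_f$, where $g$ is a morphism and $W$ is a smooth projective curve or a
semiabelian variety.
\end{definition}

\begin{lemma}\label{lem:elementary}
If $f$ is elementary, then $\alpha_f(P)=\delta_f$ for every $P\in X_f(k)$ with a Zariski
dense orbit.
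\end{lemma}

\begin{proof}
Let $X'$ be the normalization of $X$ in $F'$. Since $X'$ is normal and finite over $X$,
the map $f'$ is defined at every point lying over $X\smallsetminus I_f$. So the orbit of
$P$ lifts to a dense orbit $(P'_n)$ in $X'$ with comparable heights.

Call $n$ \emph{good} if the map $\pi:X'\dto W$ is defined at $P'_n$. Discarding an initial
segment, we may assume that $0$ is good. Put $Q=\pi(P'_0)$. Then $\pi(P'_n)=g^n(Q)$ for all
good $n$, so the orbit of $Q$ is dense. We have $\alpha_g(Q)=\delta_g$. For curves this is
classical, and for self-morphisms of semiabelian varieties it is \cite[Theorem~1.1]{MS}. By
(H1) we get $h(f^n(P))\ge\delta_f^{\,n-o(n)}$ for good $n$. By (H3), any $n$ is followed by a
good time within $o(n)$ steps, and by (H1) each step multiplies the height by at most a
constant. Hence $\alow_f(P)\ge\delta_f$.
\end{proof}

\section{An application to polynomial maps}\label{sec:poly}

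\begin{proof}[Proof of Theorem~\textup{\ref{thm:poly}}]
We take $X=\PP^N$, and we may assume that $\delta_f>1$, so that $f$ is minimal. Enlarge $K$
and choose a finite set $S$ of places, containing the archimedean ones, so that $P$ and the
coefficients of $f$ are $S$-integral. Let $\Sigma$ be the set of $S$-integral points of
$\Af^N$. By Proposition~\ref{prop:expand}, we may assume that a generic sequence $(P_i)$ in
$\Sigma$ has a slow limit class $\beta$. By Lemma~\ref{lem:elementary}, it then suffices to
prove that $f$ is elementary.

Let $J_n$ be the Jacobian determinant of $f^n$, and put
\[
  N_n(Q)=-\sum_{v\notin S}\log\|J_n(Q)\|_v,\qquad
  \nu_n=\lim\frac{N_n(P_i)}{h(P_i)}\ge0 .
\]
We first show that $\nu_n=0$. For each $m$, choose a model $Y_m$ that is an isomorphism over
$\Af^N$ and on which $f,\ldots,f^m$ are morphisms to $X$. Let $Y'$ be another model that is an
isomorphism over $\Af^N$ and for which $f^n:Y'\to Y_m$ is a morphism. The divisor
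$R=K_{Y'}-(f^n)^*K_{Y_m}$ is effective, and on $\Af^N$ it is the divisor of $J_n$. So
$h_R(P_i)\ge N_n(P_i)-O(1)$. Since $\beta\cdot K_{Y'}\le0$, we obtain
\[
  \bigl((f^n)_*\beta\bigr)\cdot K_{Y_m}\le-\beta\cdot R\le-\nu_n\quad\text{for all $m$.}
\]
Proposition~\ref{prop:bb}, applied to $(f^n)_*\beta$, now gives $\nu_n=0$.

Let $Y$ be a model that compactifies $\{J_n\ne0\}\subset\Af^N$ by a simple normal crossings
divisor $D$. The contribution to $h_D(P_i)$ of the places outside $S$ is $O(N_n(P_i)+1)$. Since
$\nu_n=0$, Conjecture~\ref{conj:V} yields
\begin{equation}\label{eq:KD}
  \beta\cdot(K_Y+D)\le0 .
\end{equation}

Let $\Lambda\subset F^*$ be the group generated by $k^*$ and the irreducible factors of all of
the $J_n$. The chain rule shows that both $J_n$ and $\sigma J_n$ divide $J_{n+1}$, so
$\sigma\Lambda\subset\Lambda$. As $J_1$ is not constant and $f$ is primitive, $\Lambda$ contains
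algebraically independent elements $u_1,\ldots,u_N$.

Let $\phi$ be the ratio of two non-zero forms of the shape
$d\log w_1\wedge\cdots\wedge d\log w_N$ with $w_i\in\Lambda$. For large $n$ both forms are
sections of $K_Y+D$, so \eqref{eq:KD} gives $\beta\cdot\phi^*\Ocal_{\PP^1}(1)=0$. For $N$
algebraically independent functions $\phi$, the sum of the classes $\phi^*\Ocal_{\PP^1}(1)$ is
big. Hence the field generated by all of these ratios has transcendence degree less than $N$.
It is stable under $\sigma$, so it equals $k$.

By Cramer's rule, $d\log w$ is therefore a $k$-linear combination of the $d\log u_i$ for every
$w\in\Lambda$. Non-proportional irreducible polynomials have linearly independent logarithmic
differentials. So $\Lambda/k^*$ is freely generated by exactly $N$ irreducible polynomials
$p_1,\ldots,p_N$, and these are algebraically independent. We have
$\sigma p_i=c_i\prod_jp_j^{a_{ij}}$ with $c_i\in k^*$. Thus $(p_1,\ldots,p_N):X\dto\GG_m^N$ is a
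generically finite map that exhibits a self-morphism of $\GG_m^N$ as a factor of $f$. Such a
factor has the same dynamical degree as $f$, so $f$ is elementary.
\end{proof}

\section{Slow classes on surfaces}\label{sec:classification}

In this section $X$ is a surface, and we write $\delta=\delta_f$ and $d=d_f$. We prove the
following unconditional theorem and then deduce Theorem~\ref{thm:surface}.

\begin{theorem}\label{thm:classification}
Suppose that $\delta\le d<\delta^2$ and that there is a slow class $\beta$ with
$\kappa(\beta)\le0$. Then $f$ is elementary.
\end{theorem}

We recall what we need from \cite[\S\S1--3]{BFJ}. On a surface, movable classes are the
non-zero nef Weil classes of that paper. They lie in a completion of $\Ccal(X)$ on which the
intersection form satisfies the Hodge index theorem. A generically finite map $\pi$ induces
adjoint operators $\pi^*$ and $\pi_*$ with $\pi_*\pi^*=\deg\pi$. They preserve nef classes, and
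they also preserve Cartier classes, that is, classes determined on some model. Since
$d<\delta^2$, the classes $\delta^{-n}H_n$ converge in the completion to a movable class $\theta$
with
\[
  f^*\theta=\delta\theta,\qquad f_*\theta=(d/\delta)\theta,\qquad\theta^2=0 .
\]
In particular $\theta$ is slow. Any slow class is orthogonal to $\theta$, hence is a positive
multiple of it. Finally, for any model $Y$ we can write
\begin{equation}\label{eq:expansion}
  \theta=\theta_Y-\sum_pm_pE_p,\qquad
  \theta^2=\theta_Y^2-\sum_pm_p^2,\qquad
  \kappa(\theta)=\theta\cdot K_Y+\sum_pm_p .
\end{equation}
Here $\theta_Y\in\NS(Y)_\RR$, the index $p$ runs over the points of $Y$ and the points infinitely
near them, $E_p$ is the total transform of the exceptional curve over $p$, and $m_p\ge0$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:classification}}]
Suppose that $f$ is not elementary. Then $f$ is minimal, so $\kappa(\theta)=0$ by
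Corollary~\ref{cor:kappa}. Put $\epsilon_Y=-\theta\cdot K_Y$. These numbers decrease to $0$ as $Y$
runs over the models. For a finite extension $F'/F$, we write $\pi$ for the corresponding map of
surfaces and $\theta'=\pi^*\theta$.

\step{Step 1. Moving curves have positive degree.}
Let $C$ be a general member of a covering family of irreducible curves on a model of $F'$. We claim
that $\theta'\cdot C>0$. Otherwise $\theta\cdot\pi_*C=0$. On a model of $F$ where $\pi_*C$ is
determined, the image $\bar C$ of $C$ is then a moving curve with $\theta\cdot\bar C=0$. By the Hodge
index theorem, $\bar C$ is proportional to $\theta$ and $\bar C^2=0$. So the curves $\bar C$ are the
fibers of a morphism to a curve $W$. Since $f^*\bar C\equiv\delta\bar C$, the map $f$ induces a
self-map of $W$ of degree $\delta$. This contradicts minimality.

As a consequence, if a non-constant function $\phi\in F'$ is the ratio of two sections of a line bundle
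$L$ on a model of $F'$, then
\begin{equation}\label{eq:ratio}
  \theta'\cdot L\ge\theta'\cdot\phi^*\Ocal_{\PP^1}(1)>0 .
\end{equation}

\step{Step 2. Null divisors.}
Call a prime divisor over $X$ \emph{null} if its mass for $\theta$ is zero, and likewise for $F'$ and
$\theta'$. If a simple normal crossings divisor $B$ on $Y$ has null components, then
Lemma~\ref{lem:hurwitz}(b) gives $\theta\cdot(K_Y+\frac12B)\le0$. Hence
\begin{equation}\label{eq:null}
  \theta\cdot(K_Y+B)\le\epsilon_Y .
\end{equation}

Let $E'$ be a prime divisor of $F'$ lying over the prime divisor $E$ of $F$. Then $E'$ is null if and
only if $E$ is null. Indeed, $\pi^*E_Y$ is effective and contains $E'$, so
$m_{\theta'}(E')\le(\deg\pi)\,m_\theta(E)$. In the other direction, for any model $Y'$ on which $E'$
appears, $\pi_*E'_{Y'}$ is determined by an effective divisor that contains $E$, so
$m_{\theta'}(E')\ge m_\theta(E)$. Since $f^*\theta=\delta\theta$, it follows that $E$ is null if and only
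if $f(E)$ is null. Critical divisors are null by Corollary~\ref{cor:kappa}(b). Therefore the iterates of
$f$ are branched only over null divisors.

Extend $\sigma$ to an automorphism of an algebraic closure $\bar F$, and put $F_n=\sigma^{-n}F\supset F$.
Let $\Omega\subset\bar F$ be the largest extension of $F$ that is unramified over all non-null divisors. It
is Galois over $F$, it contains every $F_n$, and $\sigma\Omega=\Omega$.

We claim that
\begin{equation}\label{eq:cover}
  \kappa(\theta')\le0\quad\text{for every finite Galois extension $F'/F$ inside $\Omega$.}
\end{equation}
Let $Z$ be a model of $F'$. By flattening, there are arbitrarily high models $Y$ of $F$ whose
normalization $\tilde Y$ in $F'$ dominates $Z$ and whose branch divisor $B$ has simple normal crossings.
We have $K_{\tilde Y}=\pi^*(K_Y+B')$ with $B'\le B$. As $Z$ is smooth, $K_{\tilde Y}$ exceeds the pull-back
of $K_Z$ by an effective divisor. So \eqref{eq:null} gives $\theta'\cdot K_Z\le(\deg\pi)\,\epsilon_Y$, which
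proves \eqref{eq:cover}.

\step{Step 3. The group $\Pi=\Gal(\Omega/F)$ has an open abelian subgroup.}
By compactness it suffices to find a constant $J$ such that each group $G=\Gal(F'/F)$, with $F'$ as in
\eqref{eq:cover}, has an abelian subgroup of index at most $J$. We are free to enlarge $F'$. The group $G$
acts faithfully on a model $Z$ of $F'$ by birational maps that preserve $\theta'$. By \eqref{eq:ratio} and
\eqref{eq:cover}, the Kodaira dimension of $Z$ is at most zero. There are three cases.

If $Z$ is rational, the assertion is Serre's theorem that finite subgroups of the plane Cremona group have
abelian subgroups of bounded index \cite[Theorem~5.3]{Ser}.

If $Z$ has Kodaira dimension zero, then $G$ acts on its minimal model. The canonical cover of that model is
\'etale, and all automorphisms lift to it. So after enlarging $F'$ we may assume that $G$ acts on a K3 surface
or an abelian surface. By Minkowski's theorem, a subgroup of bounded index acts trivially on the integral
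cohomology. This subgroup is trivial in the first case and consists of translations in the second.

Finally, suppose that $Z$ is birational to a $\PP^1$-bundle $S$ over a curve $C$ of genus $q\ge1$. By Step~1 we
may scale $\theta'$ to have degree $1$ on a fiber $\Phi$. Expand $\theta'$ on $S$ as in \eqref{eq:expansion}. The
strict transform of a fiber is effective, and multiplicities do not increase on passing to infinitely near
points, so $0\le m_p\le1$. Write $\theta'_S=-\frac12K_{S/C}+a\Phi$. Since $K_{S/C}^2=0$ and $\theta'^2=0$, we have
$2a=\sum m_p^2$, and therefore
\[
  \kappa(\theta')=2q-2+\sum_pm_p(1-m_p).
\]
By \eqref{eq:cover} we have $q=1$, and every $m_p$ is $0$ or $1$. Only finitely many of the $m_p$ equal $1$, and an
elementary transformation at such a point of $S$ reduces their number. So we may assume that $\theta'=-\frac12K_S$.
The fibers of $S$ are now exactly the vertical prime divisors of positive mass. Hence $G$ permutes them, and so $G$
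acts on $S$ by automorphisms.

As $-K_S$ is nef, $S$ is the projectivization of a semistable bundle. By Step~1, no fibration on $S$ has fibers
proportional to $-K_S$. By Atiyah's classification, the bundle can then be taken to be either $\Ocal\oplus L$ with
$L$ non-torsion of degree zero, or the non-split extension of $\Ocal$ by $\Ocal$. In both cases the automorphisms of
$S$ that induce translations of $C$ form an extension of $C$ by $\GG_m$ or $\GG_a$ \cite{Mar}. This group is
commutative and has index at most $6$ in $\Aut(S)$.

\step{Step 4. Reduction to the case that $\Pi$ is abelian.}
Let $\Pi_0\subset\Pi$ be the subgroup of elements whose centralizer is open, and let $\Delta$ be the center of
$\Pi_0$. By Step~3, the group $\Pi_0$ is generated by an open abelian subgroup and finitely many further elements, so
$\Delta$ is an open normal subgroup of $\Pi$.

The map $\iota(\tau)=\sigma^{-1}\tau\sigma$ is an isomorphism from $\Pi$ onto its open subgroup
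$\Pi_1=\Gal(\Omega/F_1)$. So $\iota(\Delta)$ is the center of $\Pi_0\cap\Pi_1$, which contains $\Delta\cap\Pi_1$. Since
\[
  [\Pi_1:\Delta\cap\Pi_1]\le[\Pi:\Delta]=[\Pi_1:\iota(\Delta)],
\]
we get $\iota(\Delta)=\Delta\cap\Pi_1\subset\Delta$. Hence the fixed field $F'$ of $\Delta$ satisfies
$\sigma F'\subset F'$.

The resulting map $f'$ has the same dynamical degrees as $f$, and it is not elementary. Its eigenclass $\theta'$
satisfies \eqref{eq:cover}, and it defines the same field $\Omega$. Replacing $f$ by $f'$, we may assume that $\Pi$ is
abelian. In particular every $F_n/F$ is Galois.

\step{Step 5. Only finitely many curves in $X$ are branch curves of iterates.}
Let $\Bcal_n$ be the set of prime divisors over $X$ above which $f^n$ is ramified. Choose an effective divisor $D$ on
$X$ such that the normalization of $X$ in $F_1$ is \'etale outside $D$. Then $\ord_{E'}(D)\ge1$ for all $E'\in\Bcal_1$.

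Let $E\subset X$ be a curve in $\Bcal_{n+1}\smallsetminus\Bcal_n$. Since $f^{n+1}$ is Galois, every prime divisor $E'$ with
$f^n(E')=E$ belongs to $\Bcal_1$. The map $f^n$ is unramified at these divisors, so the sum of their residue degrees is
$d^n$. Thus the effective divisor $(f^n)_*D$ contains $E$ with multiplicity at least $d^n$, and
\[
  d^n\,H\cdot E\le H_n\cdot D=O(\delta^n).
\]
As $\delta\le d$, the curves of $X$ that belong to $\bigcup\Bcal_n$ have degree at most some constant $M$. They are null by
Step~2.

Suppose that there are infinitely many of them. Then some of them form a generic sequence $(C_i)$ of members of an
irreducible family of positive dimension. Let $Y_0$ be a model on which this family has no base points, and let $C$ be a
general member on $Y_0$. Fix a model $Y$ above $Y_0$. For large $i$, the strict transform of $C_i$ on $Y$ is numerically
equivalent to the pull-back of $C$. So \eqref{eq:expansion} on $Y$ gives
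\[
  \theta\cdot C=m_\theta(C_i)+\sum_pm_p\mult_p(C_i)\le M\sum_pm_p=M\epsilon_Y .
\]
Letting $Y$ grow, we find that $\theta\cdot C=0$. This contradicts Step~1.

\step{Step 6. Maps to semiabelian varieties.}
Call a rational map from $X$ to a semiabelian variety \emph{admissible} if it is defined at the generic point of every
non-null prime divisor over $X$. A product of admissible maps is admissible. If $a$ is admissible, then so is $a\circ f$,
by Step~2.

Let $U\subset X$ be the complement of the curves in Step~5. By purity of the branch locus, each $F_n/F$ is unramified over
$U$. So $\Gal(F_n/F)$ is a quotient of
\[
  \Lambda=H_1\bigl(U(\CC),\ZZ\bigr)\big/\langle\,\ell_E:\text{$E$ is not null}\,\rangle,
\]
where $\ell_E$ is the class of a small loop around $E$. Let $U\to A$ be the quasi-Albanese map \cite{Iit}. It identifies
$H_1(A,\ZZ)$ with $H_1(U,\ZZ)$ modulo torsion. The image of $\ell_E$ is a cocharacter of the torus part of $A$, and this
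cocharacter is trivial exactly when the map extends across the generic point of $E$. Dividing $A$ by the subtorus generated
by the cocharacters of the non-null divisors, we obtain an admissible map $a_0:X\dto A_0$ for which $H_1(A_0,\ZZ)$ is
$\Lambda$ modulo torsion. Let $s$ be the order of the torsion subgroup of $\Lambda$. Then each $F_n$ has degree at most $s$
over an extension of $F$ that is obtained by pulling back an isogeny along $a_0$.

Suppose first that every admissible map has image of dimension at most one. Let $L$ be the algebraic closure in $F$ of the
field generated by the function fields of these images, and let $\bar L$ be its algebraic closure in $\bar F$. Then $L$ has
transcendence degree at most one, and $\sigma L\subset L$. The previous paragraph gives
\[
  \bigl(d/[L:\sigma L]\bigr)^n=[F_n\bar L:F\bar L]\le s\quad\text{for all $n$.}
\]
So $[L:\sigma L]=d\ge\delta>1$. Thus $L$ is the function field of a curve on which $f$ induces a map of degree at least
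$\delta$. This contradicts minimality.

Hence there is an admissible map $a:X\dto A$ with two-dimensional image, for some semiabelian variety $A$. We claim that the
image of any such map is dense in a translate of a subgroup. After a translation we may assume that the image contains the
origin and generates $A$, so that $a^*$ is injective on invariant $1$-forms. There are arbitrarily high models $Y$ on which
$a$ extends to a morphism to a smooth equivariant compactification of $A$, and on which the inverse image $B$ of the boundary
has simple normal crossings. The components of $B$ are null, and invariant forms pull back to sections of
$\Omega^1_Y(\log B)$.

Let $\omega_1$ and $\omega_2$ be two such pull-backs that are independent over $F$. Any other one can be written as
$\phi_1\omega_1+\phi_2\omega_2$, where each $\phi_i$ is a ratio of sections of $K_Y+B$ for all of these models $Y$. Since
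$\epsilon_Y\to0$, comparing \eqref{eq:ratio} with \eqref{eq:null} shows that the $\phi_i$ are constant. So $\dim A=2$, which
proves the claim.

Now choose a dominant admissible map $a:X\dto A$ to a semiabelian surface, of the least possible degree. By the claim, the
image of $(a,a\circ f)$ is dense in a translate $A'$ of a two-dimensional subgroup of $A\times A$. The first projection
$A'\to A$ is an isogeny up to translation, and $a$ factors through it. By the choice of $a$ it is an isomorphism. Therefore
$a\circ f=g\circ a$ for a morphism $g:A\to A$, and $\delta_g=\delta$ because $a$ is generically finite. So $f$ is elementary,
and this contradiction proves Theorem~\ref{thm:classification}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:surface}}]
If the orbit of $P$ is not dense, then its closure has dimension at most one. Its return sets are then finite unions of
arithmetic progressions, so $\alpha_f(P)$ exists by \cite[Corollary~1.4]{MatE}.

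Suppose that the orbit is dense. We always have $d\le\delta^2$, so by \cite[Theorem~1.17]{Xie} we may assume
\eqref{eq:range}. By Lemma~\ref{lem:elementary} we may also assume that $f$ is not elementary. Enlarge $K$ so that
$P\in X(K)$. Lemma~\ref{lem:limit} and Theorem~\ref{thm:classification} show that no limit class of $X(K)$ is slow.

The map $f$ contracts only finitely many curves, and an infinite orbit meets each of them at most once. Away from these curves
$f$ has finite fibers, so (H2) gives $h(f^n(P))\ll h(f^{n+1}(P))$. Now Proposition~\ref{prop:expand}(b) shows that
$\alpha_f(P)=\delta_f$.
\end{proof}

\section{An application to the dynamical Mordell--Lang conjecture}\label{sec:DML}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:DML}}]
We will add a rapidly growing coordinate that is reset each time the orbit returns to a closed set. Write $P_n=f^n(P)$. After
enlarging $K$ and replacing $H$ by a multiple, we may assume that $P\in X(K)$ and that a non-zero section $s$ of $H$, defined
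over $K$, vanishes at infinitely many of the $P_n$.

Let $t_0,\ldots,t_r$ be a $K$-basis for the sections of $H$, and let $\omega_0,\ldots,\omega_r\in k$ be linearly independent over
$K$. Put
\[
  c=\frac{s}{\omega_0t_0+\cdots+\omega_rt_r}\in F .
\]
The denominator does not vanish at any point of $X(K)$, so $c$ is defined along the orbit. If $Q\in X(K)$ and $c(Q)\ne0$, then
each $t_i(Q)/s(Q)$ is a fixed linear combination of Galois conjugates of $1/c(Q)$. Let $h_0$ be the usual height on $k$.
Using (H1) and Northcott's theorem, we find a constant $A\ge1$ such that, for all large $n$,
\begin{gather*}
  h(P_{n+1})\le Ah(P_n),\qquad h_0\bigl(c(P_n)\bigr)+\log2\le Ah(P_n),\\
  h_0\bigl(c(P_n)\bigr)-\log2\ge A^{-1}h(P_n)\quad\text{if $c(P_n)\ne0$.}
\end{gather*}

Choose an integer $e>\max\{\delta_f,\,A^3+2A\}$, and define
\[
  \tilde f:X\times\PP^1\dto X\times\PP^1,\qquad\tilde f(x,y)=\bigl(f(x),\,c(x)y^e+1\bigr).
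\]
This map is dominant, and $\delta_{\tilde f}\ge e$. The orbit $(P_n,y_n)$ of $\tilde P=(P,1)$ is well defined. Whenever
$c(P_n)=0$ we have $y_{n+1}=1$. This happens infinitely often, so \eqref{eq:upper} gives
\[
  \alow_{\tilde f}(\tilde P)\le\delta_f<\delta_{\tilde f}.
\]
It remains to show that the orbit of $\tilde P$ is Zariski dense.

Put $\rho_n=h_0(y_n)/h(P_n)$, and let $n$ be large with $c(P_n)\ne0$. If $y_n=1$, then $\rho_{n+1}\ge A^{-2}$. If
$\rho_n\ge A^{-2}$, then
\[
  \rho_{n+1}\ge(e\rho_n-A)/A\ge2\rho_n .
\]
Thus, from the second step after a reset until the next reset, $\rho_n$ is at least $A^{-2}$ and at least doubles at each step.

Suppose that the orbit is not dense. Since $(P_n)$ is dense in $X$, there is a proper closed set $Z\subset X$, containing the
zeros of $c$, such that for $P_n\notin Z$ the numbers $y_n$ satisfy a fixed monic equation whose coefficients are rational
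functions evaluated at $P_n$. So $\rho_n$ is bounded for these $n$. But by (H3) there are arbitrarily long intervals of
consecutive times with $P_n\notin Z$, and at the ends of these intervals $\rho_n$ is arbitrarily large. This contradiction
proves Theorem~\ref{thm:DML}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{nef} T.~Bauer, F.~Campana, T.~Eckl, S.~Kebekus, T.~Peternell, S.~Rams, T.~Szemberg, and L.~Wotzlaw,
A reduction map for nef line bundles, in \emph{Complex geometry (G\"ottingen, 2000)}, Springer, 2002, 27--36.

\bibitem{BGT} J.~P. Bell, D.~Ghioca, and T.~J. Tucker, The dynamical Mordell--Lang problem for Noetherian spaces,
\emph{Funct. Approx. Comment. Math.} \textbf{53} (2015), 313--328.

\bibitem{GVF} I.~Ben Yaacov, P.~Destic, E.~Hrushovski, and M.~Szachniewicz, Globally valued fields: foundations,
preprint, 2024.

\bibitem{BDPP} S.~Boucksom, J.-P. Demailly, M.~P\u{a}un, and T.~Peternell, The pseudo-effective cone of a compact K\"ahler
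manifold and varieties of negative Kodaira dimension, \emph{J. Algebraic Geom.} \textbf{22} (2013), 201--248.

\bibitem{BFJ} S.~Boucksom, C.~Favre, and M.~Jonsson, Degree growth of meromorphic surface maps,
\emph{Duke Math. J.} \textbf{141} (2008), 519--538.

\bibitem{DN} T.-C. Dinh and V.-A. Nguy\^en, Comparison of dynamical degrees for semi-conjugate meromorphic maps,
\emph{Comment. Math. Helv.} \textbf{86} (2011), 817--840.

\bibitem{HuS} F.~Hu and J.~Song, Height growth of rational self-maps, arXiv:2610.33570.

\bibitem{Iit} S.~Iitaka, Logarithmic forms of algebraic varieties,
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{23} (1976), 525--544.

\bibitem{KS} S.~Kawaguchi and J.~H. Silverman, On the dynamical and arithmetic degrees of rational self-maps of algebraic
varieties, \emph{J. Reine Angew. Math.} \textbf{713} (2016), 21--48.

\bibitem{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

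\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Loo} N.~R. Looper, Dynamical uniform boundedness and the $abc$-conjecture,
\emph{Invent. Math.} \textbf{225} (2021), 1--44.

\bibitem{Mar} M.~Maruyama, On automorphism groups of ruled surfaces,
\emph{J. Math. Kyoto Univ.} \textbf{11} (1971), 89--112.

\bibitem{MatU} Y.~Matsuzawa, On upper bounds of arithmetic degrees, \emph{Amer. J. Math.} \textbf{142} (2020), 1797--1820.

\bibitem{MatV} Y.~Matsuzawa, Vojta's conjecture, heights associated with subschemes, and primitive prime divisors in
arithmetic dynamics, arXiv:2012.04693.

\bibitem{MatS} Y.~Matsuzawa, Recent advances on Kawaguchi--Silverman conjecture, arXiv:2311.15489.

\bibitem{MatE} Y.~Matsuzawa, Existence of arithmetic degrees for generic orbits and dynamical Lang--Siegel problem,
arXiv:2407.03097.

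\bibitem{MS} Y.~Matsuzawa and K.~Sano, Arithmetic and dynamical degrees of self-morphisms of semi-abelian varieties,
\emph{Ergodic Theory Dynam. Systems} \textbf{40} (2020), 1655--1672.

\bibitem{MSS} Y.~Matsuzawa, K.~Sano, and T.~Shibata, Arithmetic degrees and dynamical degrees of endomorphisms on surfaces,
\emph{Algebra Number Theory} \textbf{12} (2018), 1635--1657.

\bibitem{MW} Y.~Matsuzawa and L.~Wang, Arithmetic degrees and Zariski dense orbits of cohomologically hyperbolic maps,
arXiv:2212.05804.

\bibitem{MZ} S.~Meng and D.-Q. Zhang, Kawaguchi--Silverman conjecture for certain surjective endomorphisms,
\emph{Doc. Math.} \textbf{27} (2022), 1605--1642.

\bibitem{Ser} J.-P. Serre, A Minkowski-style bound for the orders of the finite subgroups of the Cremona group of rank~2
over an arbitrary field, \emph{Mosc. Math. J.} \textbf{9} (2009), 193--208.

\bibitem{Sil05} J.~H. Silverman, Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for
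blowups, \emph{Monatsh. Math.} \textbf{145} (2005), 333--350.

\bibitem{Sil14} J.~H. Silverman, Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps
of projective space, \emph{Ergodic Theory Dynam. Systems} \textbf{34} (2014), 647--678.

\bibitem{SXY} J.~Song, J.~Xie, and S.~Yang, Arithmetic degrees are cohomological Lyapunov multipliers, arXiv:2507.17643.

\bibitem{Voj} P.~Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math.\ 1239,
Springer, 1987.

\bibitem{Xie} J.~Xie, Algebraic dynamics and recursive inequalities, arXiv:2402.12678.

\end{thebibliography}

\end{document}
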